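\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\1{{\bf 1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Derivations of zero-dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Artinian local complete intersection of length $d>1$ in characteristic zero has at least $d/2$ independent derivations, whatever its embedding dimension. If its ideal has a single Rees valuation, it has at least $d-1$, as Christophersen conjectured. The main tool is a convex colength function on a generic curve through the singularity.
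\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The object of this article is the following estimate.

\medskip
\noindent
{\bf Main Theorem.}
{\it Let $k$ be an algebraically closed field of characteristic zero, and let $\m$ be the maximal ideal of $\O=k[[x_1,\dots,x_n]]$, $n\ge2$. Let $I=(f_1,\dots,f_n)\subset\m^2$ be an ideal such that $A=\O/I$ has finite dimension $d$. Put $\tau=\dim_k\Der_k(A)$. Then:

{\rm i)} $2\tau\ge d+2^{n-1}-2$. In particular, $\tau\ge d/2$.

{\rm ii)} If $I$ has only one Rees valuation,\footnote{That is, the exceptional divisor of the normalized blow-up of $I$ is irreducible. The condition depends only on the integral closure of $I$. It holds, for example, if the $f_i$ are obtained from a weighted homogeneous regular sequence of one common degree by adding arbitrary terms of higher degree.} then $\tau\ge d-1$.}

\medskip
Since $A$ is a zero-dimensional complete intersection, $\tau$ is also the length of the module $\Omega_{A/k}$ of K\"ahler differentials, and it is the Tjurina number of $A$. The Milnor number of $A$ is $\mu=d-1$. In positive dimension, isolated complete intersection singularities satisfy $\tau\le\mu$, by Greuel \cite{Greuel} and Looijenga--Steenbrink \cite{LS}. In dimension zero one expects the opposite inequality. Indeed, Christophersen conjectured in 2016 that
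\begin{equation}\label{chr}
\dim_k\Der_k(A)\ \ge\ \dim_kA-1
\end{equation}
for every finite local $k$-algebra $A$ (see \cite[\S1.1]{Lopatkin}), and \eqref{chr} was asserted for Gorenstein algebras by Aleksandrov \cite{Aleksandrov}. Recently Lopatkin \cite{Lopatkin} found counterexamples, some of them Gorenstein. They are not complete intersections, and they leave that case open.

Several special cases of \eqref{chr} are understood. For a positively graded Gorenstein algebra it follows by taking the multiples of the Euler field (cf.\ Xu--Yau \cite{XY}). It holds if the fifth power of the maximal ideal is zero \cite[Theorem 2.4]{Lopatkin}. For $n=2$ it follows from Brian\c con's theorem \cite{Briancon}: the orbit of $I$ under coordinate changes has dimension $n(d-1)-\tau$, and the punctual Hilbert scheme of the plane has dimension $d-1$. For $n\ge3$ the punctual Hilbert scheme is too large for this argument (Iarrobino \cite{Iarrobino}). The general bounds are much weaker. Perepechko's inequality \cite{Perepechko} gives $\tau\ge n$ in our setting, and the bound of Parameswaran--Upmanyu \cite{PU} for the Milnor number of a complete intersection, in terms of its Tjurina number and its dimension, is not effective. To our knowledge, no lower bound for $\tau$ which is linear in $d$ and independent of $n$ was available.

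Part i) gives such a bound. It says that $\mu/\tau<2$ in dimension zero and in every codimension. The question of bounding this quotient for complete intersections was raised by Almir\'on \cite{Almiron}; for hypersurfaces, see Liu \cite{Liu} and Ma--Zuo \cite{MZ}. Part i) also has the following consequence for mappings.

\medskip
\noindent
{\bf Corollary.}
{\it A stable holomorphic map germ $(\C^N,0)\to(\C^N,0)$, $N\ge1$, has local degree at most $2N$.}

\medskip
The Morin singularities reach the degree $N+1$, so the order of growth is exact. Stability is essential: points of corank $n$, where the degree is at least $2^n$, cannot in general be removed by perturbation once $N\ge n^2$.

\medskip
The argument runs in four steps.

\medskip
\noindent
{\bf Step 1.} We realize $A$ as the zero scheme of a function $t$ on the inverse image of a generic line under $(f_1,\dots,f_n)$. Then $\tau$ is the number of Jordan blocks of $t$ on the module $L$ of relative differentials. We bound the poles of the inverse Jacobian matrix along the branches of this curve.

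\medskip
\noindent
{\bf Step 2.} We count the conditions imposed on a function by prescribed orders of vanishing on the branches. A suitable average $\Theta$ of this count is a convex function of the orders, and it has a reflection symmetry.

\medskip
\noindent
{\bf Step 3.} We filter $L$ in two ways, from the target and from the source of the Jacobian matrix. The function $\Theta$ bounds the colengths of the first filtration from above, and those of the second from below. Comparing them by means of $t^2$, we obtain i).

\medskip
\noindent
{\bf Step 4.} If there is only one Rees valuation, all branches have the same numerical data. A closer study of the second filtration then gives ii).

\begin{rem}
(i) We do not prove \eqref{chr} for all complete intersections. When $I$ has several Rees valuations, our bound falls short of it by a factor of at most two (see Remark \ref{loss}).

(ii) We use repeatedly that an operator which shifts a filtration has a large cokernel. This way of bounding Tjurina numbers is familiar for hypersurfaces (cf.\ \cite{Liu}, \cite{MZ}).
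\end{rem}

\noindent
{\it Notation.} For $a=(a_\beta)\in\R^r$ we put $|a|=\sum_\beta a_\beta$, which may be negative. Inequalities between vectors and the round-up $\lceil a\rceil$ are taken componentwise, and $\1=(1,\dots,1)$. From Step 1 on, $\dim$ denotes dimension over the field $K$ introduced there.

\section{Step 1: The generic curve}

Let $c_1,\dots,c_{n-1}$ be indeterminates, put $c_n=1$, and let $K$ be an algebraic closure of $k(c)=k(c_1,\dots,c_{n-1})$.

\begin{definition}
The {\it generic curve} of $I$ is the ring
\[
R:=K[[x_1,\dots,x_n]]/(f_1-c_1f_n,\dots,f_{n-1}-c_{n-1}f_n).
\]
We denote by $t$ the class of $f_n$ in $R$.
\end{definition}

The ring $R$ is Cohen--Macaulay of dimension one, and $R/tR=K\otimes_kA$. Hence $R$ is free of rank $d$ over $K[[t]]$. We number its branches by $\beta=1,\dots,r$. The normalization of the branch $\beta$ is $K[[\pi_\beta]]$, where we choose the parameter so that $t=\pi_\beta^{e_\beta}$. Let $w_\beta\ge1$ be the least order of $x_1,\dots,x_n$ on this branch. Put $J=(\partial f_i/\partial x_j)$.

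The next lemma is proved by differentiating with respect to the generic coefficients, as in Teissier's idealistic Bertini theorem \cite{Teissier}.

\begin{lem}\label{generic}
On each branch $\beta$ we have $\det J\ne0$. If $h\in\O$ has order at least $i$ on this branch, then so has every entry of the row vector
\[
t\cdot(\partial h/\partial x_1,\dots,\partial h/\partial x_n)\cdot J^{-1}.
\]
In particular, the entries of $tJ^{-1}$ have order at least $w_\beta$.
\end{lem}

\begin{proof}
For $j<n$, extend $\partial/\partial c_j$ to $K$, and let it act on the coefficients of $K[[\pi_\beta]]$. Call this derivation $\partial_j$, and put $\partial_n=e_\beta^{-1}\pi_\beta\,\partial/\partial\pi_\beta$. These are continuous $k$-derivations, and none of them lowers the order of a series. Let $X$ be the matrix whose $j$th column is $(\partial_jx_1,\dots,\partial_jx_n)$. Differentiating the identities $f_i=c_i\pi_\beta^{e_\beta}$, we get
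\[
JX=tC,
\]
where $C\in GL_n(K)$ is the identity matrix with its last column replaced by $(c_1,\dots,c_n)$. Thus $\det J\neq0$ and $tJ^{-1}=XC^{-1}$. Since $h$ has coefficients in $k$, the row vector in question equals $(\partial_1h,\dots,\partial_nh)C^{-1}$. For the last assertion, take $h=x_1,\dots,x_n$.
\end{proof}

By the Jacobian criterion $R$ is generically reduced, and therefore reduced. So we have inclusions
\[
R\ \subset\ \tilde R:=\prod_\beta K[[\pi_\beta]]\ \subset\ Q:=\prod_\beta K((\pi_\beta)).
\]
A unit $y$ of $Q$ has an order $\ord y\in\Z^r$. For $a\in\R^r$ we put
\[
V^a:=\{y\in Q\mid \ord_\beta y\ge a_\beta\text{ for all }\beta\}=V^{\lceil a\rceil}.
\]
We shall use the integer vectors
\[
e=(e_\beta),\qquad w=(w_\beta),\qquad D:=\ord\det J,\qquad \gamma:=D-e+\1 .
\]
Fix a general linear combination $x$ of $x_1,\dots,x_n$, so that $\ord x=w$. The ring $R/xR$ is defined by $n-1$ equations of order at least two in $n-1$ variables. Hence
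\begin{equation}\label{degrees}
|e|=d,\qquad m:=|w|=\dim R/xR\ \ge\ 2^{n-1}.
\end{equation}

We recall a theorem of Tate \cite[Appendix]{MR} and Scheja--Storch \cite{SS}. If $B=P[[x_1,\dots,x_n]]/(g_1,\dots,g_n)$ is finite and free over $P=K[[t]]$, then $\Hom_P(B,P)$ is a free $B$-module of rank one, with a generator $\lambda$ such that $\Tr_{B/P}=\det(\partial g_i/\partial x_j)\cdot\lambda$. Apply it to $B=R$ and $g_i=f_i-c_it$. Since the form $dt/\det J$ has order $-\gamma$, we obtain the following.

\medskip
\noindent
{\bf Fact 1.} {\it For the pairing $\langle y,z\rangle=\sum_\beta\Res_{\pi_\beta=0}(yz\,dt/\det J)$ on $Q$, we have $R^\perp=R$, and $(V^a)^\perp=V^{\gamma-a}$ for $a\in\Z^r$. In particular, $V^\gamma\subset R$.}

\begin{definition}
Put $\Omega:=\bigoplus_jR\,dx_j=R^n\subset Q^n$, and let
\[
\varphi:Q^n\longrightarrow Q^n,\qquad \varphi(y_1,\dots,y_n)=\sum_iy_i\,df_i,
\]
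be the map given by the transpose of $J$. The {\it module of relative differentials} is $L:=\Omega/\varphi(R^n)$.
\end{definition}

By Lemma \ref{generic}, $\varphi$ is bijective, and
\begin{equation}\label{pole}
t\,(V^a)^n\ \subset\ \varphi\big((V^{a+w})^n\big)\qquad(a\in\R^r).
\end{equation}
Here and below, $(V^a)^n$ is the direct sum of $n$ copies of $V^a$.

\medskip
\noindent
{\bf Fact 2.} {\it We have $\dim L=|D|$. For every $K[[t]]$-submodule $U\subset L$ and every $q\ge1$, we have $\dim U/t^qU\le q\tau$.}

\begin{proof}
Since $\tilde R/R$ has finite dimension, $\dim L=\dim\tilde R^n/\varphi(\tilde R^n)=|D|$. We have $L/tL=K\otimes_k\Omega_{A/k}$. As $A$ is Gorenstein, $\Omega_{A/k}$ has the same length as $\Hom_A(\Omega_{A/k},A)=\Der_k(A)$. So $L$ is generated by $\tau$ elements over the discrete valuation ring $K[[t]]$, and the same is then true of $U$.
\end{proof}

\section{Step 2: The convex colength function}

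\begin{definition}
For $a\in\R^r$ we put
\[
H(a):=\dim R/(R\cap V^a),\qquad \Theta(a):=\int_0^1H(a-\theta w)\,d\theta .
\]
\end{definition}

We have $H(a)=0$ for $a\le0$. If $0<a_\beta\le w_\beta$ for all $\beta$, then $R\cap V^a$ is the maximal ideal of $R$, so $H(a)=1$. Therefore
\begin{equation}\label{values}
\Theta(a)=0\quad\text{for }a\le0,\qquad \Theta(w)=1 .
\end{equation}

\medskip
\noindent
{\bf A) Convexity.}

We use the simultaneous diagonalization of non-archimedean norms (Goldman--Iwahori \cite{GI}), and the standard description of partial sums of elementary divisors by exterior powers.

\begin{lem}\label{convex}
The function $\Theta$ is convex on $\R^r$.
\end{lem}

\begin{proof}
The ring $R$ is free of rank $m$ over $K[[x]]$. The elements $\pi_\beta^i$ $(0\le i<w_\beta)$, each supported on its own branch, form a basis $\mathcal B$ of $Q$ over $K((x))$. Put
\[
\nu_a(y):=\min_\beta\,(\ord_\beta y-a_\beta)/w_\beta\qquad(y\in Q).
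\]
Call a basis $y_1,\dots,y_m$ of $Q$ {\it orthogonal} if
\[
\nu_a\Big(\sum_jg_jy_j\Big)=\min_j\big(\ord_xg_j+\nu_a(y_j)\big)\qquad\text{for all }g_j\in K((x)).
\]
The basis $\mathcal B$ is orthogonal for every $a$, and $\nu_a(\pi_\beta^i)=(i-a_\beta)/w_\beta$ is an affine function of $a$.

For fixed $a$, the module $R$ has an orthogonal $K[[x]]$-basis. Indeed, choose $y_1\in R$ with $\nu_a(y_1)$ minimal, and choose $\varepsilon\in\mathcal B$ whose term in $y_1$ attains this value. By minimality, the $\varepsilon$-coordinate of any element of $R$ is a $K[[x]]$-multiple of that of $y_1$. So $R=K[[x]]y_1\oplus R'$, where $R'$ consists of the elements with $\varepsilon$-coordinate zero. Looking at the $\varepsilon$-coordinate, we see that this sum is orthogonal. We continue in the same way with $R'$.

In terms of such a basis, $H(a-\theta w)$ is the number of pairs $(i,j)$ with $i\in\Z_{\ge0}$ and $i+\theta<-\nu_a(y_j)$. Integration gives
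\[
\Theta(a)=\sum_{j=1}^m\max\{0,-\nu_a(y_j)\}.
\]
Extend $\nu_a$ to $\bigwedge^pQ$ by declaring the wedge products of an orthogonal basis to be orthogonal, the value of a product being the sum of the values of its factors. The extension does not depend on the orthogonal basis, as one sees by expanding the minors of a transition matrix and of its inverse. Computing with $y_1,\dots,y_m$, we find
\[
\Theta(a)=\max\Big\{-\nu_a(z)\ \Big|\ 0\le p\le m,\ \ 0\neq z\in{\textstyle\bigwedge^p_{K[[x]]}}R\Big\}.
\]
Computing with $\mathcal B$, we see that for each fixed $z$ the function $a\mapsto-\nu_a(z)$ is a maximum of affine functions. Hence $\Theta$ is convex.
\end{proof}

\noindent
{\bf B) Symmetry.}

\begin{lem}\label{symmetry}
Put $\sigma:=D-e+w$. Then, for all $a\in\R^r$,
\[
\Theta(a)-\Theta(\sigma-a)=|a|-|\sigma|/2 .
\]
\end{lem}

\begin{proof}
Let first $a\in\Z^r$. We have $H(a)=\dim(R+V^a)/V^a$, and Fact 1 gives $H(\gamma-a)=\dim(R+V^a)/R$. Hence
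\[
H(a)-H(\gamma-a)=|a|-\dim\tilde R/R .
\]
Exchanging $a$ and $\gamma-a$ shows that $\dim\tilde R/R=|\gamma|/2$.

If no coordinate of $a\in\R^r$ is an integer, then $\gamma-\lceil a\rceil=\lceil\gamma-\1-a\rceil$, and so
\[
H(a)-H(\gamma-\1-a)=\big|\lceil a\rceil\big|-|\gamma|/2 .
\]
For arbitrary $a$, this applies to $a-\theta w$ for all but finitely many $\theta\in[0,1]$. Integrate over $\theta$. Since $\sigma=\gamma-\1+w$, the left side becomes $\Theta(a)-\Theta(\sigma-a)$. Since the $w_\beta$ are positive integers, the right side becomes $|a|-m/2+r/2-|\gamma|/2=|a|-|\sigma|/2$.
\end{proof}

\noindent
{\bf C) Lattices of higher rank.}

For $g\in GL_n(Q)$ and $a\in\R^r$, put
\[
H_g(a):=\dim R^n/\big(R^n\cap g((V^a)^n)\big).
\]

\begin{lem}\label{lattice}
We have
\[
\int_0^1H_g(a-\theta w)\,d\theta\ \ge\ n\,\Theta\Big(a+\frac1n\ord\det g\Big).
\]
\end{lem}

\begin{proof}
Let $Q^j\subset Q^n$ be the span of the first $j$ basis vectors. The $j$th coordinates of the elements of $g(\tilde R^n)\cap Q^j$ form a fractional ideal $V^{l_j}$, with $l_j\in\Z^r$. The lattice $g(\tilde R^n)$ has a triangular basis whose diagonal entries have the orders $l_j$. Thus $l_1+\dots+l_n=\ord\det g$.

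Put $\Lambda=g((V^a)^n)$, and filter $R^n/(R^n\cap\Lambda)$ by the images of the modules $R^j=R^n\cap Q^j$. The $j$th graded piece is $R^j/(R^{j-1}+R^j\cap\Lambda)$. The $j$th coordinate maps it onto $R/(R\cap V^{a+l_j})$. Hence
\[
H_g(a)\ \ge\ \sum_{j=1}^nH(a+l_j).
\]
The $l_j$ do not depend on $a$. So the integral in the statement is at least $\sum_j\Theta(a+l_j)$, and Lemma \ref{convex} finishes the proof.
\end{proof}

\section{Step 3: Two filtrations on the relative differentials}

\begin{definition}
For $a\in\R^r$, we define two $R$-submodules of $L$:
\[
E^a:=\text{the image of }\Omega\cap(V^a)^n,\qquad
F^a:=\text{the image of }\Omega\cap\varphi\big((V^a)^n\big).
\]
\end{definition}

Both filtrations are decreasing. By \eqref{pole} and the equality $\ord t=e$, we have
\begin{equation}\label{shift}
tE^a\subset F^{a+w},\qquad tF^a\subset F^{a+e}.
\end{equation}
For any $\tilde R$-lattice $\Lambda\subset Q^n$, the map $\varphi$ induces an injection
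\[
R^n/(R^n\cap\varphi^{-1}\Lambda)\ \longrightarrow\ \Omega/(\Omega\cap\Lambda),
\]
whose cokernel is the quotient of $L$ by the image of $\Omega\cap\Lambda$. Taking $\Lambda=(V^a)^n$ and $\Lambda=\varphi((V^a)^n)$, we get
\begin{align}
\dim L/E^a&=nH(a)-H_{\varphi^{-1}}(a),\label{colE}\\
\dim L/F^a&=H_\varphi(a)-nH(a).\label{colF}
\end{align}
The terms $H_g$ enter these two formulas with opposite signs. This allows us to use the one-sided estimate of Lemma \ref{lattice} twice.

\begin{lem}\label{key}
Put $\eta:=D/n$. If $a,a'\in\R^r$ satisfy $a'\le a+w+e$, then
\[
\frac{2\tau}{n}\ \ge\ \big(\Theta(a'+\eta)-\Theta(a')\big)-\big(\Theta(a)-\Theta(a-\eta)\big).
\]
\end{lem}

\begin{proof}
By \eqref{shift} we have $t^2E^a\subset F^{a'}$. So Fact 2 gives
\[
\dim L/F^{a'}\ \le\ \dim L/t^2E^a\ \le\ \dim L/E^a+2\tau .
\]
By \eqref{colE} and \eqref{colF}, this reads
\[
2\tau\ \ge\ H_\varphi(a')-nH(a')-nH(a)+H_{\varphi^{-1}}(a).
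\]
The same inequality holds for the pair $a-\theta w$, $a'-\theta w$. Integrate over $\theta\in[0,1]$, and apply Lemma \ref{lattice} to $\varphi$ and to $\varphi^{-1}$, whose determinants have the orders $D$ and $-D$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, {\rm i)}]
For $j=0,\dots,n-1$, apply Lemma \ref{key} with
\[
a'=w+j\eta,\qquad a=-e+(j+1)\eta .
\]
This is allowed because $\eta\ge0$. The sum of these $n$ inequalities telescopes to
\[
2\tau\ \ge\ \Theta(w+D)-\Theta(w)-\Theta(D-e)+\Theta(-e).
\]
We have $\sigma-(w+D)=-e$ and $\sigma-(D-e)=w$. Hence Lemma \ref{symmetry} gives
\[
\Theta(w+D)-\Theta(D-e)=|w|+|e|+\Theta(-e)-\Theta(w).
\]
By \eqref{values} and \eqref{degrees}, we conclude that $2\tau\ge d+m-2\ge d+2^{n-1}-2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\Phi$ be the germ. It is finite, and its local degree is the length $d$ of its local algebra $A$, which is a complete intersection. The Jacobian matrix of $\Phi$ defines an endomorphism of $A^N$ with kernel $\Der_\C(A)$, so its cokernel has dimension $\tau$. By Mather's criterion (see \cite[Chapter 3]{MN}), $\Phi$ is stable if and only if this cokernel is spanned by the constant vectors. Thus $\tau\le N$. If $A$ has embedding dimension at least two, then i) gives $d\le2N$. Otherwise $A\simeq\C[z]/(z^d)$, and $d=\tau+1\le N+1$.
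\end{proof}

\begin{rem}\label{loss}
The factor two comes from the use of $t^2$ in Lemma \ref{key}. Multiplication by $t$ moves the filtrations in the direction $e$, while the telescoping sum runs in the direction $D$. In general these directions differ. In the next section they coincide, and we can work with the filtration $F$ alone.
\end{rem}

\section{Step 4: The case of one Rees valuation}

In this section we assume that $I$ has only one Rees valuation $v$, normalized to have the value group $\Z$.

\medskip
\noindent
{\bf A) Uniformity of the branches.}

\medskip
\noindent
{\bf Fact 3.} {\it For every $\beta$, the restriction of $\ord_\beta$ to $\O$ is $v$.}

\begin{proof}
The ring $\O$ is finite and free over $T:=k[[f_1,\dots,f_n]]$, and $I$ is generated by the maximal ideal of $T$. So the Rees valuations of $I$ are, up to scaling, the extensions of the order valuation of $T$ to the fraction field of $\O$ (\cite[\S10.4]{HS}). Since $c_1,\dots,c_{n-1}$ are algebraically independent, $\ord_\beta$ restricts on $T$ to $e_\beta$ times the order valuation. Hence $\O\to K[[\pi_\beta]]$ is injective, and $\ord_\beta$ restricts on $\O$ to $gv$ for some integer $g\ge1$.

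The completion of the fraction field of $\O$ at $v$ is $\kappa((\varpi))$, where we may take the coefficient field $\kappa$ to be a finite extension of $k(f_1/f_n,\dots,f_{n-1}/f_n)$. Its embedding in $K((\pi_\beta))$ sends $f_i/f_n$ to $c_i$, and therefore sends $\kappa$ into $K$. So the image of $R$ lies in $K[[\varpi]]$. As $K((\pi_\beta))$ is the fraction field of this image, we have $g=\ord_\beta\varpi=1$.
\end{proof}

Thus $e$, $w$, $D$ and $\gamma$ are multiples of $\1$. From now on we regard them as integers, and we write $i$ for $i\1$. With this convention,
\[
d=re,\qquad m=rw,\qquad \dim L=rD,\qquad\gamma=D-e+1 .
\]
Since $R$ is singular and contains $V^\gamma$, we have $\gamma\ge1$, that is, $D\ge e$.

For $i\in\Z$, put
\[
\Omega_i:=\Omega\cap\varphi\big((V^{i-e})^n\big),\qquad b_i:=\dim\Omega_i/\Omega_{i+1},\qquad S(i):=\dim\Omega/\Omega_{i+1}.
\]
By \eqref{pole} we have $\Omega_w=\Omega$, and hence $\m\Omega\subset\Omega_{2w}$. Moreover, a form $\alpha\in\Omega$ lies in $\Omega_i$ if and only if $x\alpha$ lies in $\Omega_{i+w}$. Therefore
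\begin{equation}\label{growth}
S(w-1)=0,\qquad S(2w-1)\le n,\qquad b_{i+w}\ge b_i .
\end{equation}
Formula \eqref{colF} now reads
\begin{equation}\label{colS}
\dim L/F^a=S(a+e-1)-nH(a)\qquad(a\in\Z).
\end{equation}
By \eqref{shift} and Fact 2, we have $\tau\ge\dim F^{a-e}/F^a$. Hence
\[
\tau\ \ge\ S(a+e-1)-S(a-1)-nH(a).
\]
We use this for $a=w$ and for $a=2w$. Since $H(w)=1$ and $H(2w)\le n+1$, we obtain
\begin{align}
\tau&\ge S(e+w-1)-n,\label{first}\\
\tau&\ge S(e+2w-1)-n^2-2n.\label{second}
\end{align}

\noindent
{\bf B) Exact forms.}

We need a lower bound for some of the $b_i$. The claim in the following proof is a variant of the theorem of Itoh \cite{Itoh} and Hong--Ulrich \cite{HU} that integral closure commutes with generic specialization.

\begin{lem}\label{exact}
Suppose that $\gamma\le e$. Then $b_i\ge r$ for $\gamma\le i<e$, and $b_e\ge r+n-1$.
\end{lem}

\begin{proof}
Let $\gamma\le i\le e$, so that $tR\subset V^i\subset R$.

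\smallskip
\noindent
{\it Claim. The space $V^i/V^{i+1}$ is spanned over $K$ by classes of elements $h\in\O$ with $v(h)\ge i$.}

\smallskip
The Galois group of $K/k(c)$ acts on $R$ through the coefficients. It preserves $V^i$, which is a power of the radical of $\tilde R$. By Galois descent, the subspace $V^i/tR$ of $K\otimes_kA$ is spanned by classes of finite sums
\[
\sum_\alpha c^\alpha h_\alpha\in V^i,\qquad h_\alpha\in\O,
\]
where the $c^\alpha$ are distinct monomials in $c_1,\dots,c_{n-1}$. Since $tR\subset Kf_n+V^{i+1}$, it is enough to show that $v(h_\alpha)\ge i$ for all $\alpha$ in every such sum.

Suppose that $i':=\min_\alpha v(h_\alpha)<i$. Fix a branch with parameter $\pi$. For $0\neq h\in\O$, let $\bar h\in K[\pi]$ be the leading term of $h$ on this branch. The elements $\bar f_j=c_j\pi^e$ are algebraically independent over $k$.

Each $\bar h$ is integral over $k[\bar f_1,\dots,\bar f_n]$. To see this, let $Y^d+a_1Y^{d-1}+\dots+a_d$ be the characteristic polynomial of $h$ over $T$. It specializes to the characteristic polynomial of $h$ on $R$ over $K[[t]]$, all of whose roots have $t$-order $v(h)/e$ by Fact 3. Thus $v(a_j)\ge jv(h)$. The terms of degree $d\,v(h)$ in $\pi$ of the equation $h^d+a_1h^{d-1}+\dots+a_d=0$ give the required integral equation.

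Let $G\subset K[\pi]$ be the $k$-algebra generated by the $\bar f_j$ and by those $\bar h_\alpha$ for which $v(h_\alpha)=i'$. It is a domain, finite over $k[\bar f_1,\dots,\bar f_n]$. We have $\sum c^\alpha\bar h_\alpha=0$, the sum being over these indices. After multiplication by a power of $\pi^e$, this becomes
\[
P(\bar f_1,\dots,\bar f_n)=0,
\]
where $P$ is a nonzero form of some degree $N\ge1$ whose nonzero coefficients are the $\bar h_\alpha$. Let $0\ne p\in k^n$. A linear change of variables gives a basis $u_1,\dots,u_n$ of the $k$-span of the $\bar f_j$ such that
\[
P(p)\,u_n^N\in(u_1,\dots,u_{n-1})G .
\]
We now use Ratliff's theorem \cite[Theorem 5.4.1]{HS}: if $z_1,\dots,z_n$ generate an ideal of height $n$ in a locally formally equidimensional Noetherian ring, such as $G$, then $(z_1,\dots,z_{n-1}):z_n$ is contained in the integral closure of $(z_1,\dots,z_{n-1})$. It shows that $P(p)$ is divisible by $\pi^e$ in $K[\pi]$. But $P(p)\in K\pi^{i'}$ and $i'<e$, so $P(p)=0$. As $p$ was arbitrary, $P=0$. This contradiction proves the claim.

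\smallskip
Pull a form back to the branches and contract it with $\pi_\beta\,\partial/\partial\pi_\beta$. This sends $\varphi(y)$ to $et\sum_jc_jy_j$, so it induces a $K$-linear map
\[
\Omega_i/\Omega_{i+1}\ \longrightarrow\ V^i/V^{i+1}.
\]
If $h\in\O$ and $v(h)\ge i$, then $dh\in\Omega_i$ by Lemma \ref{generic}, and $dh$ is sent to the class of $ih$. By the claim the map is surjective, and its target has dimension $r$. For $i=e$, its kernel contains the classes of $df_j-c_jdf_n$, $j<n$. These are independent, since they are the images under $\varphi$ of independent constant vectors.
\end{proof}

\noindent
{\bf C) The final count.}

\begin{proof}[Proof of the Main Theorem, {\rm ii)}]
Suppose that $\tau\le d-2$. Write
\[
D=qe+\rho,\qquad q\ge1,\quad 0\le\rho<e .
\]
By Fact 1 we have $F^\gamma=0$. So $t^q$ kills $F^{\gamma-qe}$, and Fact 2 gives $\dim F^{\gamma-qe}\le q\tau$. Since $\gamma-qe=\rho+1-e\le0$, formula \eqref{colS} gives $\dim L/F^{\gamma-qe}=S(\rho)$. Therefore
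\begin{equation}\label{excess}
S(\rho)\ \ge\ rD-q\tau\ \ge\ r\rho+2q .
\end{equation}

Put $B(i):=S(i)-S(i-w)$. By \eqref{growth}, the function $B$ is non-decreasing and vanishes for $i<w$. Hence
\[
S(\rho)=\sum_{j\ge0}B(\rho-jw)\ \le\ \frac{\rho}{w}\,B(\rho).
\]
Together with \eqref{excess}, this shows that $B(\rho)>rw$. Thus
\begin{equation}\label{block}
B(i)\ge m+1\qquad\text{for all }i\ge\rho .
\end{equation}
Let $N:=\lceil(e-\rho)/w\rceil\ge1$. Then $\rho+Nw\le e+w-1$ and $Nm\ge r(e-\rho)$. By \eqref{excess} and \eqref{block},
\begin{equation}\label{total}
S(e+w-1)\ \ge\ S(\rho)+N(m+1)\ \ge\ d+2q+1 .
\end{equation}
We distinguish three cases.

\smallskip
\noindent
{\bf Case 1.} $q=1$. Here $\gamma=\rho+1\le e$. Lemma \ref{exact} and \eqref{excess} give
\[
S(e+w-1)\ \ge\ S(e)\ \ge\ S(\rho)+r(e-\rho)+n-1\ \ge\ d+n+1 .
\]
So $\tau\ge d+1$ by \eqref{first}.

\smallskip
\noindent
{\bf Case 2.} $q\ge2$ and $n\le6$. By \eqref{first} and \eqref{total}, we have $\tau\ge d+5-n\ge d-1$.

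\smallskip
\noindent
{\bf Case 3.} $q\ge2$ and $n\ge7$. Here $m\ge2^{n-1}>n^2+2n$. By \eqref{total} and \eqref{block}, we have $S(e+2w-1)>d+m$. So $\tau>d$ by \eqref{second}.

\smallskip
Each case contradicts the assumption $\tau\le d-2$. Hence $\tau\ge d-1$, and both parts of the {\bf Main Theorem} are established.
\end{proof}

\end{document}
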